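\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\rh}{h^{\mathrm{Rok}}}
\newcommand{\hh}{\mathsf h}
\newcommand{\supp}{\operatorname{supp}}

\title{Generating Product Systems over Countable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
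\maketitle

\begin{abstract}
Avni and Weiss proved a zero error Slepian--Wolf theorem for an ergodic transformation. We determine the countable groups to which it extends, with Rokhlin entropy in place of classical entropy. It holds for amenable groups, with any number of free factors and with prescribed distributions. It fails for every non-amenable group whose Rokhlin entropy is not identically zero. A version stated with entropies of partitions holds for all groups. We also settle the case of equality for memoryless sources of full support over amenable groups.
\end{abstract}

\section{Introduction}

Let $G$ be a countably infinite group. An ergodic system is an ergodic, measure preserving action of $G$ on a standard probability space $(Z,\cF_Z,\mu)$. A factor is an invariant sub-sigma-algebra; it is free if $G$ acts essentially freely on the corresponding quotient. For a partition $P$ and a set $F\subset G$, put $P^F=\bigvee_{g\in F}g^{-1}P$. We say that $P$ generates if $P^G=\cF_Z$.

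For $G=\bZ$, Krieger \cite{Kr} showed that a system of entropy less than $\log a$ has a generator with $a$ parts. Avni and Weiss \cite{AW} found the version of this theorem in which two encoders work separately, as in the coding theorem of Slepian and Wolf \cite{SW}.

\begin{thm}[Avni--Weiss]\label{thm:AW}
Let $T$ be an ergodic transformation, and let $\cF_X,\cF_Y$ be factors with $\cF_X\vee\cF_Y=\cF_Z$. If $\log a>h(T|\cF_Y)$, $\log b>h(T|\cF_X)$ and $\log a+\log b>h(T)$, then there are partitions $P_X\subset\cF_X$ and $P_Y\subset\cF_Y$, with $a$ and $b$ parts, whose join generates.
\end{thm}

They also state the analogue for $n$ factors. Since then, Seward \cite{Se1} has extended Krieger's theorem to all countable groups, with a prescribed distribution for the generator. The invariant in his theorem is the Rokhlin entropy
\[
\rh(Z|\cG)=\inf\{H(P|\cG): P^G\vee\cG=\cF_Z\},
\]
which is the classical relative entropy when $G$ is amenable and the action is free. The natural common generalization of the two theorems is the following statement about $G$. Here and below, a set of indices used as a subscript denotes a join, and probability vectors are finite.

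\begin{quote}
{\bf (SW)} Let $\cF_1,\ldots,\cF_n$ be free factors of an ergodic system, with join $\cF_Z$. Let $p_1,\ldots,p_n$ be probability vectors such that
\[
\sum_{i\in S}H(p_i)>\rh(Z|\cF_{S^c})
\]
for every non-empty $S\subset[n]=\{1,\ldots,n\}$. Then there are partitions $P_i\subset\cF_i$, with distributions $p_i$, whose join generates.
\end{quote}

Let $s(G)$ be the supremum of the finite Rokhlin entropies of free ergodic actions of $G$. It is infinite for every sofic group; see \cite{Se2}. Our main result decides (SW) for every group.

\begin{thm}\label{thm:main}
The statement {\rm (SW)} holds if and only if $G$ is amenable or $s(G)=0$. In particular, a sofic group satisfies {\rm (SW)} if and only if it is amenable.
\end{thm}

Each direction follows from a stronger statement. The positive one is valid for all groups.

\begin{thm}\label{thm:positive}
Let $\cF_1,\ldots,\cF_n$ be non-atomic factors of an ergodic system, let $Q_i\subset\cF_i$ be finite partitions, and let $p_i$ be probability vectors. Assume that for every non-empty $S\subset[n]$,
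\begin{equation}\label{eq:region}
\sum_{i\in S}H(p_i)>H(Q_S|Q_{S^c}^G).
\end{equation}
Then there are partitions $P_i\subset\cF_i$, with distributions $p_i$, such that $Q_{[n]}\subset P_{[n]}^G$. If all the $\cF_i$ are free, the right side of \eqref{eq:region} may be replaced by $\inf_F|F|^{-1}H(Q_S^F|Q_{S^c}^G)$, where $F$ runs over the finite non-empty subsets of $G$.
\end{thm}

Conversely, if the $P_i$ jointly generate, then $Q_i=P_i$ satisfy \eqref{eq:region} with weak inequalities. So, as $(Q_i)$ runs over the jointly generating tuples, Theorem \ref{thm:positive} describes the closure of the set of attainable rates for any group. The next theorem shows that this set can be empty even though $\rh(Z)$ is small.

\begin{thm}\label{thm:negative}
Let $G$ be non-amenable with $s(G)>0$, and let $\ep>0$. There is a factor $Z$ of a Bernoulli shift, with free factors $\cF_X,\cF_Y$ whose join is $\cF_Z$, such that
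\begin{enumerate}
\item $\rh(Z)<\ep$.
\item Every partition $P\subset\cF_X$ with $P^G\vee\cF_Y=\cF_Z$ has $H(P)\geq s(G)$.
\end{enumerate}
In particular, if $G$ is sofic, no finite partition in $\cF_X$ generates together with $\cF_Y$.
\end{thm}

Finally, consider the case of equality. For a single Bernoulli source, Ornstein's theorem shows that the limiting rate is attained. For dependent sources this is false, already when $G=\bZ$.

\begin{thm}\label{thm:boundary}
Let $G$ be amenable. Let $Z$ be the Bernoulli shift whose base is a strictly positive distribution $q$ on a product of $n$ finite sets, each with at least two points. Let $Q_1,\ldots,Q_n$ be the coordinates at the identity, and let $\cF_i=Q_i^G$. Jointly generating partitions $P_i\subset\cF_i$ with distributions $p_i$ exist if and only if, for every non-empty $S\subset[n]$,
\[
\sum_{i\in S}H(p_i)\geq H(Q_S|Q_{S^c}),
\]
with strict inequality unless each $Q_i$, $i\in S$, is independent of $Q_{[n]\setminus\{i\}}$.
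\end{thm}

Theorem \ref{thm:positive} is proved in Section \ref{sec:positive}. The different factors need not have a common tower, so we reduce to one encoder at a time, adapting the source splitting of Rimoldi and Urbanke \cite{RU}. A single encoder is treated in Section \ref{sec:towers}. It paints random names, as in \cite{AW}, on towers of the kind used in \cite{Se1}. The additional difficulty is that the tower must average information which the encoder does not see.

Theorems \ref{thm:negative} and \ref{thm:main} are proved in Section \ref{sec:negative}, using two constructions from Section \ref{sec:stretch}. The factor $\cF_X$ consists of independent i.i.d.\ processes $x^1,x^2,\ldots$. Each $x^m$ is produced from a seed of very small entropy, and $\cF_Y$ contains this seed, enciphered with randomly chosen bits of $x^{m+1}$. Entropy can be increased in this way only over non-amenable groups, a phenomenon discovered in \cite{OW} and iterated in \cite{Bo1}. Generic linear maps on expanding neighborhoods appear in \cite{Ba}, and enciphering with sampled bits of a long string is an idea from \cite{Ma}. The difficulty of compressing a ciphertext without its key has a computational analogue in \cite{KH}.

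Theorem \ref{thm:boundary} is proved in Section \ref{sec:boundary}; compare the redundancy estimates for block codes in \cite{He}. Section \ref{sec:prelim} collects the known results that we use.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and null sets are ignored. A partition is a measurable function with countably many values, and $P\subset\cF$ means that $P$ is $\cF$-measurable. We write $P|_A$ for the partition equal to $P$ on $A$ and to a new symbol off $A$. For $t\in[0,1]$, $H(t)$ is the entropy of $(t,1-t)$. The join of a sequence of partitions with summable entropies is again a partition, of entropy at most the sum.

\begin{thm}\label{thm:known}
Let $G$ be a countably infinite group.
\begin{enumerate}
\item {\rm(\cite{Se1}; in this form, \cite[Section 2]{Se2})} In a non-atomic ergodic system, if $H(Q)<H(p)$, there is a partition $P$ with distribution $p$ such that $Q\subset P^G$.
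\item {\rm(\cite{ST})} A free ergodic system has partitions $R$ of arbitrarily small entropy such that $R^G$ is free.
\item {\rm(\cite{KST})} In a free system, for every finite $F\subset G$ there is a finite partition $c$ such that the values $c(gz)$, $g\in F$, are almost surely distinct.
\item {\rm(\cite{Se2})} A Bernoulli shift with finite base entropy $t>0$ has Rokhlin entropy $\min(t,s(G))$.
\item {\rm(\cite{Se3})} If $X$ is a free system and $B$ is a Bernoulli shift with any standard base, then $\rh(X\times B|\cF_B)=\rh(X)$.
\item {\rm(\cite{Bo2})} If $G$ is non-amenable, every non-trivial Bernoulli shift factors onto every Bernoulli shift.
\end{enumerate}
\end{thm}

Every non-atomic factor contains partitions $R$ of arbitrarily small entropy with $R^G$ non-atomic. Indeed, by ergodicity it is enough that $R$ have infinitely many parts of positive measure.

\begin{defn}
For a finite partition $Q$ and a factor $\cG$, let
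\[
h(Q|\cG)=\inf_F\frac1{|F|}H(Q^F|\cG),
\]
the infimum being over finite non-empty $F\subset G$.
\end{defn}

\begin{lem}\label{lem:chain}
Let $\hh$ denote either $H$ or $h$. Then $\hh(Q|\cG)$ lies in $[0,H(Q)]$ and decreases as $\cG$ grows. It is unchanged if $Q$ is joined with a finite partition contained in $Q\vee\cG$. For finite partitions $Q,E$,
\[
\hh(Q\vee E|\cG)\geq\hh(E|\cG)+\hh(Q|\cG\vee E^G).
\]
\end{lem}

\begin{proof}
For fixed $F$, the function $|F|^{-1}H(Q^F|\cG)$ has these properties, by the chain rule and monotonicity of conditional entropy. They pass to the infimum.
\end{proof}

\begin{lem}\label{lem:gap}
If $G$ is non-amenable, there are a finite $\Sigma\subset G$ and $0<\lambda<1$ such that for every $k$ and every measurable subset $D$ of any Bernoulli shift,
\[
\mu(D)\bigl(1-\mu(\Sigma^kD)\bigr)\leq\lambda^{2k}.
\]
\end{lem}

\begin{proof}
By Kesten's theorem \cite{Ke}, averaging over some finite symmetric $\Sigma$ has norm $\lambda<1$ on $\ell^2(G)$. The functions of mean zero on a Bernoulli shift have an orthonormal basis of product functions, which $G$ permutes with finite stabilizers. Hence the averaging operator $\Pi$ has norm at most $\lambda$ on them. So $\|\Pi^k1_D-\mu(D)\|_2^2\leq\lambda^{2k}\mu(D)$, and $\Pi^k1_D$ vanishes off $\Sigma^kD$.
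\end{proof}

\section{Towers and Painting}\label{sec:towers}

Fix an ergodic system.

\begin{defn}
Let $\cT$ be a factor.
\begin{enumerate}
\item A bijection $\theta:A\to A'$ between sets in $\cT$ is $\cT$-expressible if $\theta z=\gamma(z)z$ for some $\cT$-measurable $\gamma:A\to G$.
\item A $\cT$-tower of height $N$ consists of a base $A\in\cT$ and $\cT$-expressible maps $\theta_1,\ldots,\theta_N$, with domain $A$, whose images partition $Z$.
\item The $Q$-name of $z\in A$ is $(Q(\theta_1z),\ldots,Q(\theta_Nz))$.
\end{enumerate}
\end{defn}

Expressible maps preserve measure, are closed under composition and inversion, and preserve every factor containing $\cT$. Any two sets in $\cT$ of equal measure are related by such a map \cite[Section 3]{Se1}. So a non-atomic $\cT$ has towers of every height. Let $\mu_A$ be the normalized measure on $A$. In the next lemma, $f$ need not be $\cT$-measurable.

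\begin{lem}\label{lem:average}
Let $\cT$ be non-atomic, and let $f\in L^2(Z)$ be real with mean zero. For every $N$ there is a $\cT$-tower of height $N$ with
\[
\int_A\Bigl(\frac1N\sum_{i=1}^Nf\circ\theta_i\Bigr)^2d\mu_A\leq\frac{\|f\|_2^2+1}{N}.
\]
\end{lem}

\begin{proof}
Start with any $\cT$-tower of height $N$, and let $\Gamma$ be the group of $\cT$-expressible bijections of $A$. For $g\in G$, the map $g:A\cap g^{-1}A\to A\cap gA$ extends to an element of $\Gamma$, because the complements in $A$ have equal measure. So a $\Gamma$-invariant function on $A$ extends to a $G$-invariant function, and is constant.

If $\phi\in L^2(\mu_A)$ has mean zero, the vector of least norm in the closed convex hull of its $\Gamma$-orbit is invariant, hence zero. Thus for every $\psi$ there is $\gamma\in\Gamma$ with $\langle\phi\circ\gamma,\psi\rangle<1/2$.

Let $\phi_i$ be $f\circ\theta_i$ minus its mean; these means add up to zero. Replacing $\theta_i$ by $\theta_i\gamma_i$ for $i=2,\ldots,N$ in turn, we arrange that $\langle\phi_i,\sum_{j<i}\phi_j\rangle<1/2$. Then
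\[
\Bigl\|\sum f\circ\theta_i\Bigr\|^2=\Bigl\|\sum\phi_i\Bigr\|^2\leq\sum\|\phi_i\|^2+N\leq N\|f\|_2^2+N.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:paint}
Let $\cF$ be a non-atomic factor, $\cG$ any factor, and $Q\subset\cF$ a finite partition. If $r>H(Q|\cG)$ and $\de>0$, there is $P\subset\cF$ with $H(P)<r$ and $H(Q|P^G\vee\cG)<\de$.
\end{lem}

\begin{proof}
Choose a finite $W\subset\cG$ and $\eta>0$ such that $t=H(Q|W)$ satisfies $t+4\eta<r$. Choose $R\subset\cF$ with $H(R)<\eta$ and $\cT=R^G$ non-atomic. Write $\mu(a|b)=\mu(Q=a|W=b)$, and apply Lemma \ref{lem:average} to $f=-\log\mu(Q|W)-t$. For a $W$-name $b$, let
\[
\Phi(b)=\Bigl\{a:\prod_{i=1}^N\mu(a_i|b_i)\geq2^{-N(t+\eta)}\Bigr\}.
\]
This set has at most $2^{N(t+\eta)}$ elements. Let $a(z),b(z)$ be the $Q$-name and the $W$-name of $z\in A$. By Chebyshev's inequality, $a(z)\in\Phi(b(z))$ with $\mu_A$-probability tending to $1$ as $N\to\infty$.

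Let $\psi$ be a random function from $Q$-names to a set of size $\lceil2^{N(t+2\eta)}\rceil$. For each $z$, the probability that another element of $\Phi(b(z))$ has the same image as $a(z)$ is at most $2^{-N\eta}$. Fix $\psi$ for which this happens on a set of $\mu_A$-measure at most $2^{-N\eta}$, and put $P=R\vee(\psi\circ a)|_A$. Then $P\subset\cF$, and for large $N$,
\[
H(P)\leq\eta+H(1/N)+t+2\eta+1/N<r.
\]
The tower, $b$ and $\psi\circ a$ are measurable with respect to $P^G\vee\cG$, and they determine $a$ outside a vanishing fraction of $A$. So this factor contains a partition that differs from $Q$ on a set whose measure tends to $0$. Fano's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:one}
Let $\cF,\cG,Q$ be as in Lemma \ref{lem:paint}. Assume that $r>H(Q|\cG)$, or that $\cF$ is free and $r>h(Q|\cG)$. Then there is $P\subset\cF$ with $H(P)<r$ and $Q\subset P^G\vee\cG$.
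\end{prop}

\begin{proof}
In the first case, choose positive $r_k$ with $r_1>H(Q|\cG)$ and $\sum r_k<r$. Lemma \ref{lem:paint} gives, inductively, $P_k\subset\cF$ with $H(P_k)<r_k$ and
\[
H\bigl(Q|(P_1\vee\cdots\vee P_k)^G\vee\cG\bigr)<r_{k+1}.
\]
Take $P=\bigvee_kP_k$.

In the second case, choose a finite $F$ and $R\subset\cF$ such that $R^G$ is free and $H(R)+|F|^{-1}H(Q^F|\cG)<r$. Take $c\subset R^G$ as in Theorem \ref{thm:known}(3), with values $1,\ldots,k$. Put $E_j=Q|_{\{c=j\}}$ and $\cG_j=\cG\vee(R\vee E_1\vee\cdots\vee E_j)^G$. Then
\[
H(Q^F|\cG)\geq\sum_jH(E_j^F|\cG_{j-1})=|F|\sum_jH(E_j|\cG_{j-1}).
\]
The equality holds because the sets $g^{-1}\{c=j\}$, $g\in F$, are disjoint and belong to $\cG_0$. Apply the first case to each pair $(E_j,\cG_{j-1})$, and join the resulting partitions with $R$.
\end{proof}

\section{Proof of Theorem \ref{thm:positive}}\label{sec:positive}

Let $\hh=h$ if all the $\cF_i$ are free, and $\hh=H$ otherwise. For a real vector $r$, write $r(S)=\sum_{i\in S}r_i$.

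\begin{prop}\label{prop:split}
Let $\cG$ be a factor, and assume that $r(S)\geq\hh(Q_S|\cG\vee Q_{S^c}^G)$ for every non-empty $S\subset[n]$. For every $\ep>0$ there are $P_i\subset\cF_i$ with $H(P_i)<r_i+\ep$ and $Q_{[n]}\subset P_{[n]}^G\vee\cG$.
\end{prop}

\begin{proof}
We use induction on $n$. The case $n=1$ is Proposition \ref{prop:one}. For $n>1$, we transmit small pieces of $Q_n$ until one of the inequalities is almost tight.

Let $\de=\ep/4$. Choose $R\subset\cF_n$ with $H(R)<\de$ and $R^G$ non-atomic. Divide $Z$ into sets $A_1,\ldots,A_k\in R^G$ so small that $E_j=Q_n|_{A_j}$ has entropy less than $\de$. Put $\cG_j=\cG\vee(R\vee E_1\vee\cdots\vee E_j)^G$. Let $r^j$ be obtained from $r$ by subtracting $\sum_{l\leq j}\hh(E_l|\cG_{l-1})$ from its last coordinate, and let
\[
\Delta_j(S)=r^j(S)-\hh(Q_S|\cG_j\vee Q_{S^c}^G).
\]
By Lemma \ref{lem:chain},
\[
\Delta_0(S)\geq0,\qquad\Delta_{j+1}(S)\geq\Delta_j(S)-\de,\qquad\Delta_{j+1}([n])\geq\Delta_j([n]).
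\]
Let $j$ be the largest index for which all the $\Delta_j(S)$ are non-negative. Applying Proposition \ref{prop:one} to $E_1,\ldots,E_j$ in turn, and joining with $R$, we get $P'\subset\cF_n$ with $H(P')<r_n-r_n^j+2\de$ and $\cG_j\subset P'^G\vee\cG$. It remains to find $P_i\subset\cF_i$ with $H(P_i)<r_i^j+2\de$ and $Q_{[n]}\subset P_{[n]}^G\vee\cG_j$.

If $j=k$, then $Q_n\subset\cG_j$ and $r_n^j\geq0$. Take $P_n$ trivial, and apply the induction hypothesis to the other indices.

If $j<k$, there is a non-empty proper subset $U$ with $\Delta_j(U)<\de$. For non-empty $S\subset U^c$, put $\cG'=\cG_j\vee Q_{U^c\setminus S}^G$. Then
\begin{align*}
r^j(S)=r^j(S\cup U)-r^j(U)&\geq\hh(Q_S\vee Q_U|\cG')-\hh(Q_U|\cG'\vee Q_S^G)-\de\\
&\geq\hh(Q_S|\cG')-\de.
\end{align*}
So the induction hypothesis applies to the indices in $U^c$, with the factor $\cG_j$ and rates $r_i^j+\de$. It also applies to the indices in $U$, with the factor $\cG_j\vee Q_{U^c}^G$ and rates $r_i^j$. Using it twice, with tolerance $\de$, gives the required partitions.
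\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Apply Proposition \ref{prop:split} with $\cG$ trivial and $r_i=H(p_i)-\ep$, for small $\ep$. Then use Theorem \ref{thm:known}(1) inside each $\cF_i$ to obtain the distribution $p_i$.
\end{proof}

\section{Sampling and Stretching}\label{sec:stretch}

A field is a family $x=(x_g)_{g\in G}$ of random variables with $x_g(z)=x_e(gz)$. We use the same letter for the factor it generates. A Bernoulli factor is one generated by an i.i.d.\ field, with values in any standard space. We identify a set $C\subset Z$ with the random set $\{g:gz\in C\}$, and call $\mu(C)$ its density.

All our lower bounds come from the following lemma.

\begin{lem}\label{lem:lower}
Let $x$ be a finite valued i.i.d.\ field with $0<H(x_e)\leq s(G)$, and let $\cG$ be a Bernoulli factor independent of $x$. Let $L\subset x\vee\cG$ be a partition, let $c\subset\cG$ have values $1,\ldots,k$, and put $E_j=x_e|_{\{c=j\}}$. Then
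\[
\sum_{j=1}^kH\bigl(E_j|\cG\vee(L\vee E_1\vee\cdots\vee E_{j-1})^G\bigr)\geq H(x_e)-H(L).
\]
\end{lem}

\begin{proof}
Work in the system $x\vee\cG$. Apply Proposition \ref{prop:one} to each $E_j$, and join the results with $L$. This gives a generator relative to $\cG$, whose entropy exceeds $H(L)$ plus the left side by as little as we wish. By Theorem \ref{thm:known}(4) and (5), every such generator has entropy at least $H(x_e)$.
\end{proof}

\begin{defn}
Let $0<\sigma<1$ and $N\geq1$. A $(\sigma,N)$-key is an i.i.d.\ field $x$ such that $x_g$ is a blank with probability $1-\sigma$, and is otherwise uniform in $\bF_2^N$. We write $x_g[i]$ for the $i$-th coordinate of $x_g$; all coordinates of a blank are $0$.
\end{defn}

Thus $H(x_e)=H(\sigma)+\sigma N$. Suppose that we read one random coordinate of a key at each site. The next proposition says that an observer with partial information about the key cannot tell the result from a string in which a positive proportion of the entries are new fair bits.

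\begin{prop}\label{prop:sample}
Assume that $H(\sigma)+\sigma N\leq s(G)$. There is $\kappa=\kappa(\sigma,N)\in(0,1)$ with the following property. Let a $(\sigma,N)$-key $x$, a Bernoulli factor $\cG$, and i.i.d.\ fields $\om,\zeta$, uniform on $[N]$ and $[0,1]$, be mutually independent. Let $L\subset x\vee\cG$ satisfy $H(L)\leq\sigma(N-3)$, and let $B\subset G$ be finite. Then there is a field $M\subset x\vee\cG\vee\om\vee\zeta$, with values in $\{0,1,*\}$, such that
\begin{enumerate}
\item $H(M_e)\leq H(\sigma)+2\sigma$ and $\mu(M_e=*)\geq\kappa$.
\item If $\widehat M$ is obtained from $M$ by replacing the stars with new independent fair bits, then $(\om_g,\widehat M_g)_{g\in B}$ and $(\om_g,x_g[\om_g])_{g\in B}$ have the same conditional law given $L^G\vee\cG$.
\end{enumerate}
\end{prop}

\begin{proof}
Split $\zeta$ into two independent uniform fields $\zeta',\zeta''$. Choose a field $c\subset\zeta'$, with values $1,\ldots,k$, such that the $c_g$, $g\in B$, are distinct. Let $J$ be the indicator field of the non-blank sites of $x$.

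We define $M$ on the sites with $c_g=j$, by downward induction on $j$. Let $\cH_j$ be the factor generated by
\[
L,\quad\cG,\quad c,\quad J,\quad x_e|_{\{c_e<j\}},\quad(\om_e,M_e)|_{\{c_e>j\}}.
\]
When $c_g=j$, put $\pi_g(i)=\mu(x_g[i]=1|\cH_j)$ and $\pi_g=\pi_g(\om_g)$. Let $M_g=*$ if $\zeta''_g<2\min(\pi_g,1-\pi_g)$. Otherwise, let $M_g$ be $1$ if $\pi_g>1/2$, and $0$ if not. By induction, $\cH_j$ involves $\om$ and $\zeta''$ only at sites with $c_g>j$. Hence, given $c$, the pairs $(\om_g,\zeta''_g)$ with $c_g\leq j$ are i.i.d.\ and independent of $x\vee\cH_j$.

To prove the second claim, replace the entries $x_g[\om_g]$, $g\in B$, by $\widehat M_g$, in decreasing order of $c_g$. Step $j$ changes at most one entry, at a site $g$ with $c_g=j$. Condition on $\cH_j$, on $\om$, and on the new bits at the sites where $c>j$. This determines all the other entries, while each of $x_g[\om_g]$ and $\widehat M_g$ equals $1$ with probability $\pi_g$. So no step changes the joint law with $\om$ and $L^G\vee\cG$.

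For the first claim, note that $M$ vanishes at blank sites, so $H(M_e\vee J_e)\leq H(\sigma)+2\sigma$. Apply Lemma \ref{lem:lower} to the Bernoulli factor $\cG\vee\om\vee\zeta$ and the partition $L\vee M_e\vee J_e$. The $j$-th factor conditioned on there contains $\cH_j$. Therefore
\[
\sigma\leq\sum_jH\bigl(x_e|_{\{c_e=j\}}\,\big|\,\cH_j\bigr)\leq\sum_{i=1}^N\bE H(\pi_e(i))=N\,\bE H(\pi_e)\leq N\,H\Bigl(\frac{\mu(M_e=*)}2\Bigr),
\]
the last step by concavity. This bounds $\mu(M_e=*)$ from below in terms of $\sigma$ and $N$.
\end{proof}

For the rest of this section $G$ is non-amenable, and $\Sigma,\lambda$ are as in Lemma \ref{lem:gap}. We now produce a key from a seed of small entropy.

\begin{defn}\label{defn:stretch}
Fix $\sigma,N$, a number $0<\rho<1$, and $F=\Sigma^k$. Take the following independent i.i.d.\ fields: random sets $I$ and $J$ of densities $\rho$ and $\sigma$, uniform $w_g\in\bF_2$, uniform $v_g\in\bF_2^N$, and uniform $(a_{g,f})_{f\in F}\in(\bF_2^N)^F$. Put $\xi=(I,a)$.
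\begin{enumerate}
\item The seed is the field $u$, where $u_g=w_g$ for $g\in I$ and $u_g=0$ otherwise.
\item Put $t_g=\sum_{f\in F}u_{fg}\,a_{g,f}$. For finitely supported $\ell:G\to\bF_2^N$, let
\[
\partial\ell=\Bigl\{h\in I:\sum_{f\in F}\ell_{f^{-1}h}\cdot a_{f^{-1}h,f}=1\Bigr\},
\]
so that $\sum_g\ell_g\cdot t_g=\sum_{h\in\partial\ell}w_h$.
\item For $C\subset G$, let $D(C)=\bigcup\{\supp\ell:\partial\ell\subset C\}$. This set depends only on $\xi$ and $C$, and increases with $C$.
\item The stretched field $x$ is blank off $J$. It equals $v_g$ on $J\cap D(\emptyset)$, and $t_g$ on $J\setminus D(\emptyset)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:linear}
The field $x$ is a $(\sigma,N)$-key, independent of $\xi$. For finite $K\subset G$, the conditional law of $(u_g)_{g\in K}$ given $\xi\vee x$ is a function of $\xi$ and $(x_g)_{g\in D(K)}$.
\end{lem}

\begin{proof}
Condition on $\xi$ and $J$. Let $\ell\neq0$ be finitely supported in $J$. If $\supp\ell$ meets $D(\emptyset)$, then $\sum\ell_g\cdot x_g$ involves a bit of $v$. If not, then $\partial\ell\neq\emptyset$. In both cases the sum is a fair bit, which proves the first claim.

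Let $K'\subset K$. If $K'\cap I=\partial\ell$ for some $\ell$ supported in $J\setminus D(\emptyset)$, then $\sum_{K'}u_g=\sum\ell_g\cdot x_g$. Otherwise, by orthogonality of characters, $\sum_{K'}u_g$ is a fair bit independent of $x$. Every $\ell$ with $\partial\ell=K'\cap I$ is supported in $D(K)$. So $\xi$ and $(x_g)_{g\in D(K)}$ determine which case occurs, and the value of the sum in the first case. Hence they determine all Fourier coefficients of the conditional law.
\end{proof}

The next two results show that $D(C)$ is sparse even when $C$ contains most of the sites.

\begin{lem}\label{lem:closure}
Let $\lambda^k+\lambda^{k/2}<\kappa$, $F=\Sigma^k$ and $\Lambda=\lambda^{-k/2}$. Let $C$ be a subset of a non-trivial Bernoulli shift, with $\mu(C)\leq1-\kappa$. There is a subset $D^*$ of the same shift, with $\mu(D^*)\leq\lambda^k$, such that almost surely
\[
|FB\setminus(C\cup FD^*)|\geq\Lambda|B|\quad\text{for every finite }B\subset G\setminus D^*.
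\]
\end{lem}

\begin{proof}
Consider the measurable sets $D$ with
\[
\mu(D)\leq\lambda^k,\qquad\mu(C\cup FD)\leq\mu(C)+\Lambda\mu(D).
\]
This family contains $\emptyset$ and is closed under increasing unions, so it has an element $D^*$ that is maximal modulo null sets. If $\mu(D^*)=\lambda^k$, Lemma \ref{lem:gap} gives $1-\lambda^k\leq\mu(FD^*)\leq1-\kappa+\lambda^{k/2}$, which is false. So $\mu(D^*)<\lambda^k$.

Suppose that the conclusion fails for some $B$ on a set $A$ of positive measure. The action is free, so we may shrink $A$ until the sets $gA$, $g\in B$, are disjoint and $|B|\mu(A)\leq\lambda^k-\mu(D^*)$. Adding $BA$ to $D^*$ increases its measure by $|B|\mu(A)$, and increases $\mu(C\cup FD^*)$ by at most
\[
\int_A|FB\setminus(C\cup FD^*)|\,d\mu\leq\Lambda|B|\mu(A).
\]
This contradicts maximality.
\end{proof}

\begin{prop}\label{prop:stretch}
Given $N$ and $\rho,\kappa,\de\in(0,1)$, the following holds for all large $k$. If $C$ has density at most $1-\kappa$ and belongs to a Bernoulli factor independent of $\xi$, then $D(C)$ has density less than $\de$.
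\end{prop}

\begin{proof}
We may assume that the Bernoulli factor is non-trivial. Take $D^*$ in it from Lemma \ref{lem:closure}, and condition on $C$ and $D^*$. Call $g,g'$ adjacent if $Fg\cap Fg'\neq\emptyset$. This graph has degree at most $|F|^2$, so at most $|F|^{4b}$ connected sets of size $b$ contain $e$.

Suppose that $e\in D(C)\setminus D^*$, and choose $\ell$ with $e\in\supp\ell$ and $\partial\ell\subset C$. Let $B$ be the component of $e$ in $\supp\ell\setminus D^*$, and let $\ell'$ be the restriction of $\ell$ to $B$. No point of $FB\setminus FD^*$ lies in $F(\supp\ell\setminus B)$, so $\partial\ell'$ and $\partial\ell$ agree on $FB\setminus FD^*$. Hence $\partial\ell'$ misses $FB\setminus(C\cup FD^*)$, a set of at least $\Lambda|B|$ points.

For a fixed $\ell'$ with support $B$, the events $h\in\partial\ell'$, $h\in FB$, depend on disjoint sets of the variables making up $\xi$. Each has probability $\rho/2$. Summing over $B$ and $\ell'$ gives
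\[
\mu(e\in D(C))\leq\lambda^k+\sum_{b\geq1}\Bigl(2^N|\Sigma|^{4k}\exp\bigl(-\rho\lambda^{-k/2}/2\bigr)\Bigr)^b,
\]
which tends to $0$ as $k\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:negative} and \ref{thm:main}}\label{sec:negative}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Put $\ep_m=2^{-m}\ep/6$ for $m\geq1$.

\begin{enumerate}
\item{\it Constructing the System:}
Choose $\sigma_m,N_m$ such that
\[
H(\sigma_m)+2\sigma_m\leq\ep_m,\qquad H(\sigma_m)+\sigma_mN_m\leq s(G),
\]
and such that $s_m=\sigma_m(N_m-3)$ tends to $s(G)$. Let $\kappa_m=\kappa(\sigma_m,N_m)$.

For each $m$, take an independent copy of the construction in Definition \ref{defn:stretch}, with parameters $\sigma_m,N_m,\rho_m,k_m$, and mark its objects with a superscript $m$. Choose $\rho_m$ so that $H(u_e^m)\leq\ep_m$. By Proposition \ref{prop:stretch}, we can then choose $k_m$ so that
\begin{equation}\label{eq:leak}
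H\bigl(x_e^m|_{D^m(C)}\bigr)\leq\ep_m
\end{equation}
whenever $C$ has density at most $1-\kappa_{m+1}$ and belongs to a Bernoulli factor independent of $\xi^m$. Take further independent i.i.d.\ fields $\om^m$ and $\zeta^m$, uniform on $[N_{m+1}]$ and $[0,1]$, and put
\[
y_g^m=u_g^m+x_g^{m+1}[\om_g^m].
\]
By Lemma \ref{lem:linear}, the fields $x^m,\xi^m,\om^m,\zeta^m$, $m\geq1$, are i.i.d.\ and mutually independent.

By Theorem \ref{thm:known}(6), we can realize $(\xi^m,\om^m)_{m\geq1}$ as a factor of one i.i.d.\ field $\tau$ with $0<H(\tau_e)<\ep/2$, independent of all the $w^m,v^m,J^m,\zeta^m$. Everything is then defined on a Bernoulli shift. Let
\[
\cF_X=\bigvee_mx^m,\qquad\cF_Y=\tau\vee\bigvee_my^m,\qquad\cF_Z=\cF_X\vee\cF_Y.
\]
The fields $\zeta^m$ are used only in the analysis. Both $\cF_X$ and $\cF_Y$ contain non-trivial i.i.d.\ fields, so they are free. Also $\cF_Z=\tau\vee\bigvee_m(u^m\vee x^m)$, and this factor is generated by the partitions $\tau_e$, $u_e^m$, $1_{J^m}$ and $x_e^m|_{D^m(\emptyset)}$. Hence $\rh(Z)<\ep/2+3\sum\ep_m=\ep$.

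\item{\it Setting Up the Induction:}
Let $P\subset\cF_X$ have $H(P)<s(G)$. Choose $n\geq2$ such that
\begin{equation}\label{eq:n}
H(P)+2\sum_{j\geq n}\ep_j\leq s_m\quad\text{for all }m\geq n.
\end{equation}
We will show that $\theta=x_e^n$ is not measurable with respect to $P^G\vee\cF_Y$. Put
\[
\cY_m=\bigvee_{j\leq m}(\xi^j\vee\om^j\vee y^j),\qquad\cN_m=\bigvee_{j>m}(\xi^j\vee\om^j\vee\zeta^j),
\]
and
\[
\Phi_m(t)=\inf\bigl\{H(\theta|L^G\vee\cN_m\vee\cY_m):L\subset\cF_X\vee\cN_m,\ H(L)\leq t\bigr\}.
\]
The next two steps prove that
\begin{equation}\label{eq:peel}
\Phi_m(t)\geq\Phi_{m-1}(t+2\ep_m)\quad\text{for }m\geq n,\ t\leq s_{m+1}.
\end{equation}
Fix $L$ as in the definition of $\Phi_m(t)$, and a finite $B\subset G$. By martingale convergence, it is enough to show that the right side of \eqref{eq:peel} is at most
\begin{equation}\label{eq:finite}
H\bigl(\theta\,\big|\,L^G\vee\cN_m\vee\cY_{m-1}\vee\xi^m\vee(\om_g^m,y_g^m)_{g\in B}\bigr).
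\end{equation}

\item{\it Removing the Key:}
Apply Proposition \ref{prop:sample} to $x^{m+1},\om^m,\zeta^m,L,B$ and $\cG=\cN_m\vee\bigvee_{j\neq m+1}x^j$. We get a field $M$ in the Bernoulli factor
\[
\cU=\cF_X\vee\cN_m\vee\om^m\vee\zeta^m.
\]
Let $\cW=\cY_{m-1}\vee\xi^m\vee u^m\vee x^1\vee\cdots\vee x^m$. The factor $\cU$ is generated by $x^1,\ldots,x^m$, which lie in $\cG$, and by fields that are jointly independent of $\cW$. So $\cW$ and $\cU$ are conditionally independent given $L^G\vee\cG$. The equality of laws in Proposition \ref{prop:sample} therefore holds also given $L^G\vee\cG\vee\cW$. It follows that \eqref{eq:finite} does not change when $y_g^m$ is replaced by $u_g^m+\widehat M_g$.

Let $C=\{g:M_g\neq*\}$, and put
\[
L'=L\vee M_e\vee x_e^m|_{D^m(C)},\qquad\cK=L'^G\vee\cN_{m-1}\vee\cY_{m-1}.
\]
The set $C$ has density at most $1-\kappa_{m+1}$, and belongs to $\cU$, which is independent of $\xi^m$. By \eqref{eq:leak}, $H(L')\leq t+\ep_{m+1}+\ep_m$. Also $L'\subset\cF_X\vee\cN_{m-1}$. Hence $H(\theta|\cK)\geq\Phi_{m-1}(t+2\ep_m)$.

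For $g\notin C$, the bits $u_g^m+\widehat M_g$ are fair and independent, even given the whole underlying system. For $g\in C$, we have $\widehat M_g=M_g$, which is $\cK$-measurable. Enlarging the conditioning to include $\cK$, we see that \eqref{eq:finite} is at least
\begin{equation}\label{eq:seed}
H\bigl(\theta\,\big|\,\cK\vee(u_g^m)_{g\in B\cap C}\bigr).
\end{equation}

\item{\it Removing the Seed:}
The factor $\cV=\cF_X\vee\cN_{m-1}\vee\cY_{m-1}$ contains $\cK$, $\theta$ and $\xi^m\vee x^m$. It is contained in the join of $\xi^m\vee x^m$ with a factor independent of $\xi^m\vee x^m\vee u^m$. So the law of $u^m$ given $\cV$ is its law given $\xi^m\vee x^m$.

For $K\subset B$, the event $\{B\cap C=K\}$ lies in $\cK$, and on it $D^m(K)\subset D^m(C)$. By Lemma \ref{lem:linear}, the law of $(u_g^m)_{g\in B\cap C}$ given $\cV$ is therefore $\cK$-measurable. So these bits are conditionally independent of $\theta$ given $\cK$, and \eqref{eq:seed} equals $H(\theta|\cK)$. This proves \eqref{eq:peel}.

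\item{\it The Last Level:}
We claim that $\Phi_{n-1}(s_n)\geq2\sigma_n$. Let $\cG'$ be generated by all the $\xi^j,\om^j,\zeta^j$, and by $w^j,v^j,J^j$ for $j\neq n$. This is a Bernoulli factor independent of $x^n$, and $\cF_X\subset x^n\vee\cG'$. The bit $R=x_e^n[\om_e^{n-1}]$ has entropy at most $H(\sigma_n)+\sigma_n$, and $\cN_{n-1}\vee\cY_{n-1}\subset R^G\vee\cG'$. For $L$ as in the definition of $\Phi_{n-1}(s_n)$, Lemma \ref{lem:lower} with $k=1$ gives
\[
H\bigl(\theta|(L\vee R)^G\vee\cG'\bigr)\geq\sigma_nN_n-s_n-\sigma_n=2\sigma_n,
\]
which proves the claim.

\item{\it Conclusion:}
By \eqref{eq:n}, we may iterate \eqref{eq:peel} from any $m\geq n$ down to $n$. Thus
\[
H(\theta|P^G\vee\cY_m)\geq\Phi_m(H(P))\geq\Phi_{n-1}(s_n)\geq2\sigma_n.
\]
The bound passes to the limit $m\to\infty$. Given $(\xi^m,\om^m)_m$, the field $\tau$ is independent of $(x^m,y^m)_m$, so conditioning on $\tau$ as well changes nothing. Hence $H(\theta|P^G\vee\cF_Y)\geq2\sigma_n>0$.\qedhere
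\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be amenable, and assume the hypotheses of (SW). Rokhlin entropy is then classical entropy \cite{Se1}, and $Z$ has finite entropy. So each $\cF_i$ has finite entropy, and has a finite generator $Q_i$. Taking $F$ along a F{\o}lner sequence gives $h(Q_S|Q_{S^c}^G)\leq\rh(Z|\cF_{S^c})$, and Theorem \ref{thm:positive} applies.

Let $s(G)=0$. By Theorem \ref{thm:known}(2), each $\cF_i$ is the join of a sequence of free factors of finite, hence zero, Rokhlin entropy. Joining generators of these factors with small summable entropies gives a generator of $\cF_i$ of arbitrarily small entropy. Since $H(p_i)>0$, Theorem \ref{thm:known}(1) gives one with distribution $p_i$.

In the remaining case, choose $\ep$ and $p_1=p_2$ with $0<\ep<H(p_1)<s(G)$. Since $\rh(Z|\cG)\leq\rh(Z)$ for every $\cG$, the system of Theorem \ref{thm:negative} satisfies the hypotheses of (SW), but not its conclusion.
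\end{proof}

\section{Proof of Theorem \ref{thm:boundary}}\label{sec:boundary}

Assume first that the inequalities hold. Let $K$ be the set of $i$ for which $Q_i$ is independent of $Q_{[n]\setminus\{i\}}$. For $i\in K$ we have $H(p_i)\geq H(Q_i)$. So $\cF_i$ has a generator with distribution $p_i$, by Theorem \ref{thm:known}(1) or by the isomorphism theorem of \cite{OW}. For non-empty $S\subset K^c$ the inequality is strict, and $H(Q_S|Q_{S^c})=H(Q_S|Q_{K^c\setminus S})$. Hence Theorem \ref{thm:positive} supplies the remaining partitions.

Conversely, suppose that the $P_i$ exist. Then $P_S$ generates relative to $\cF_{S^c}$, so Proposition \ref{prop:one} gives
\[
H(Q_S|Q_{S^c})=\rh(Z|\cF_{S^c})\leq h(P_S|\cF_{S^c})\leq\sum_{i\in S}H(p_i).
\]
Assume that equality holds for some $S$. Then all the translates of the $P_i$, $i\in S$, are mutually independent, and jointly independent of $\cF_{S^c}$. So $R=P_S\vee Q_{S^c}$ has independent translates, and $H(R)=H(q)$. Its distribution $\pi$ is the product of the $p_i$, $i\in S$, and the distribution of $Q_{S^c}$.

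Call $S^c$ and the singletons in $S$ the blocks. Let $q'$ be the product of the marginals of $q$ on the blocks. We must show that $q=q'$. For small $t>0$, the vector $q_t=q+t(q-q')$ is a distribution with the same block marginals as $q$. For finite $F\subset G$, let $\mu_F$ be the product measure with marginal $q_t$ at the sites of $F$, and $q$ elsewhere.

The measures $\mu_F$ and $\mu$ agree on the factor of each block. Since $-\log\pi(R)$ is a sum of functions, each measurable with respect to one of these factors, every translate of it has $\mu_F$-integral $H(q)$. Kullback--Leibler divergence does not increase under measurable maps, so
\[
|F|\,D(q_t\|q)=D(\mu_F\|\mu)\geq|F|H(q)-H_{\mu_F}(R^F).
\]
Using the agreement on the blocks again,
\[
H_{\mu_F}(R^F)\leq|F|H(q_t)+\sum_{i\in S}H_\mu(P_i^F|Q_i^F).
\]
As $P_i\subset Q_i^G$, the last sum is $o(|F|)$ along a F{\o}lner sequence. Therefore $D(q_t\|q)\geq H(q)-H(q_t)$, that is, $\sum(q-q')\log q\leq0$. But $\log q'$ is a sum of functions of single blocks, so $\sum(q-q')\log q'=0$. Subtracting, we get
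\[
D(q\|q')+D(q'\|q)=\sum(q-q')\log\frac q{q'}\leq0.
\]
Hence $q=q'$.\qed

\begin{thebibliography}{KST}
\bibitem[AW]{AW} N. Avni, B. Weiss, \emph{Generating product systems}, arXiv:0907.1201.
\bibitem[Ba]{Ba} L. Bartholdi, \emph{Amenability of groups is characterized by Myhill's theorem}, with an appendix by D. Kielak, J. Eur. Math. Soc. 21 (2019).
\bibitem[Bo1]{Bo1} L. Bowen, \emph{Zero entropy is generic}, arXiv:1603.02621.
\bibitem[Bo2]{Bo2} L. Bowen, \emph{Finitary random interlacements and the Gaboriau--Lyons problem}, Geom. Funct. Anal. 29 (2019).
\bibitem[He]{He} D.-K. He, L. A. Lastras-Monta\~no, E.-H. Yang, A. Jagmohan, J. Chen, \emph{On the redundancy of Slepian--Wolf coding}, IEEE Trans. Inform. Theory 55 (2009).
\bibitem[Ke]{Ke} H. Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. 7 (1959).
\bibitem[KH]{KH} D. Klinc, C. Hazay, A. Jagmohan, H. Krawczyk, T. Rabin, \emph{On compression of data encrypted with block ciphers}, IEEE Trans. Inform. Theory 58 (2012).
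\bibitem[Kr]{Kr} W. Krieger, \emph{On entropy and generators of measure-preserving transformations}, Trans. Amer. Math. Soc. 149 (1970).
\bibitem[KST]{KST} A. S. Kechris, S. Solecki, S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999).
\bibitem[Ma]{Ma} U. Maurer, \emph{Conditionally-perfect secrecy and a provably-secure randomized cipher}, J. Cryptology 5 (1992).
\bibitem[OW]{OW} D. Ornstein, B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987).
\bibitem[RU]{RU} B. Rimoldi, R. Urbanke, \emph{Asynchronous Slepian--Wolf coding via source-splitting}, Proc. IEEE Int. Symp. Inform. Theory (1997).
\bibitem[Se1]{Se1} B. Seward, \emph{Krieger's finite generator theorem for actions of countable groups I}, Invent. Math. 215 (2019); arXiv:1405.3604.
\bibitem[Se2]{Se2} B. Seward, \emph{Krieger's finite generator theorem for actions of countable groups II}, J. Mod. Dyn. 15 (2019); arXiv:1501.03367.
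\bibitem[Se3]{Se3} B. Seward, \emph{Weak containment and Rokhlin entropy}, arXiv:1602.06680.
\bibitem[ST]{ST} B. Seward, R. D. Tucker-Drob, \emph{Borel structurability on the 2-shift of a countable group}, arXiv:1402.4184.
\bibitem[SW]{SW} D. Slepian, J. K. Wolf, \emph{Noiseless coding of correlated information sources}, IEEE Trans. Inform. Theory 19 (1973).
\end{thebibliography}

\end{document}
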